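# Divergent sequences of Nahm pole solutions to the SU(2) Kapustin–Witten equations

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Taubes showed that a divergent sequence of Nahm pole solutions on $(0,\infty)\times Y$ has a weak limit after renormalization. He proposed that the convergence is smooth away from the zeros of a $\mathbb Z/2$ harmonic 1-form $\nu$, with the curvatures tending to zero. This paper disproves the assertion about the curvatures and proves the other assertions off a closed set of locally finite length. Both this set and the energy are controlled by the mean Euler characteristic of the leaves of $\nu$. That number is shown to be non-negative, and the exceptional set is empty when it is zero.

## 1. The equations and the convergence theorems

Fix a closed, connected, oriented 3-manifold $Y$ with metric $g$ and scalar curvature $R$. Let $P$ be a principal SU(2) bundle over $(0,\infty)\times Y$. The Kapustin–Witten equations [KW] for a connection $A$ and an $\mathrm{ad}(P)$-valued 1-form $a$ are

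$$F_A-a\wedge a=*D_Aa,\qquad D_A{*}a=0. \tag{1.1}$$

The inner product on $\mathfrak{su}(2)$ is $-2\,\mathrm{trace}$, which is four times the one in [T1]. The Lie bracket is then the cross product.

### a) Nahm pole solutions

As in Definitions 1.1–1.3 of [T1], a solution of (1.1) is a *Nahm pole solution* when the following hold. Here $\nabla$ is the covariant derivative along $Y$.

- The $dt$ component of $a$ tends uniformly to zero at both ends. (It then vanishes, by Lemma 2.2 of [T1].)
- $t^2\langle a\otimes a\rangle\to g$ uniformly as $t\to0$, and $|F_A|^2+|\nabla a|^2$ is integrable on $(0,1]\times Y$.
- $|D_Aa|^2$ is integrable on $[1,\infty)\times Y$.

Let $K(t)$ be the $L^2$ norm of $a$ on $\{t\}\times Y$, and write $K=K(1)$. The function

$$\mathfrak{cs}(t)=\int_{\{t\}\times Y}\big(\langle a\wedge F_A\rangle-\tfrac13\langle a\wedge a\wedge a\rangle\big)$$

has derivative $\int_{\{t\}\times Y}|D_Aa|^2$. Its limit as $t\to\infty$ is denoted by $\mathfrak{cs}_\infty$.

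### b) $\mathbb Z/2$ harmonic 1-forms and their Euler number

A *$\mathbb Z/2$ harmonic 1-form* consists of a closed, nowhere dense set $Z\subset Y$, a Euclidean line bundle $\mathcal I\to Y-Z$, and a closed and coclosed $\mathcal I$-valued 1-form $\nu$. It is required that $|\nabla\nu|$ be square integrable, and that $|\nu|$ extend to a Hölder continuous function on $Y$ with zero locus $Z$. Define the *Euler number* of $\nu$ by

$$\chi(\nu)=\frac1{4\pi}\int_{Y-Z}\Big(\frac{|\nabla\nu|^2}{|\nu|}+R|\nu|\Big). \tag{1.2}$$

Lemma 4.4 shows that this is finite and equal to $\frac1{2\pi}\int\mathfrak k\,|\nu|$, where $\mathfrak k$ is the Gauss curvature of the leaves of $\ker\nu$. If $\nu$ is the differential of a map to $\mathbb R/\mathbb Z$, then $\chi(\nu)$ is therefore the mean Euler characteristic of the fibers.

### c) The theorems

Theorem A of [T1] concerns sequences of Nahm pole solutions with $\mathfrak{cs}_\infty$ bounded above. If the numbers $K_n$ are bounded, a subsequence converges modulo gauge to a Nahm pole solution. If $K_n\to\infty$, a subsequence of $K_n^{-2}\langle a_n\otimes a_n\rangle$ converges weakly in $L^2_1$.

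Statement (1.5) of [T1] proposes a stronger conclusion in the second case. There should be a $\mathbb Z/2$ harmonic 1-form and isometric homomorphisms $\tau_n:\mathcal I\to\mathrm{ad}(P)$ such that $K_n^{-1}a_n-\tau_n\otimes\nu$, the derivative of $\tau_n$, and $F_{A_n}$ all tend smoothly to zero on compact subsets of $(0,\infty)\times(Y-Z)$.

**Theorem A**: *There exists $\kappa>1$, depending only on $(Y,g)$, with the following property. Let $\{(A_n,a_n)\}$ be a sequence of Nahm pole solutions with $\mathfrak{cs}_\infty$ bounded above and $K_n\to\infty$. There are a subsequence, a $\mathbb Z/2$ harmonic 1-form $(Z,\mathcal I,\nu)$ with $\int|\nu|^2=1$, and a relatively closed set $\mathcal S\subset(0,\infty)\times(Y-Z)$ such that the following hold.*

- *$K_n^{-2}\langle a_n\otimes a_n\rangle\to\nu\otimes\nu$ in $L^p$ on compact sets, for each $p<\infty$.*
- *$\chi(\nu)\ge0$, and for each $T>0$,*
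$$\limsup_{n\to\infty}\frac1{K_n}\int_{[T,\infty)\times Y}|D_{A_n}a_n|^2\le2\pi\chi(\nu).$$
- *$\int_{\mathcal S}|\nu|\,d\mathcal H^1\le\kappa\chi(\nu)$, where $\mathcal H^1$ is 1-dimensional Hausdorff measure. If $\chi(\nu)=0$, then $\mathcal S$ is empty.*
- *Let $U$ be the complement of $\mathcal S$ in $(0,\infty)\times(Y-Z)$. There are isometric homomorphisms $\tau_n:\mathcal I\to\mathrm{ad}(P)$, defined on any given compact subset of $U$ once $n$ is large. Uniformly on such a subset, and with all $A_n$-covariant derivatives:*
  - *$K_n^{-1}a_n-\tau_n\otimes\nu$ tends to zero;*
  - *the covariant derivative of $\tau_n$ is exponentially small in $K_n$;*
  - *$F_{A_n}=O(K_n^{1/2})$.*

The curvatures need not tend to zero, so (1.5) of [T1] is false as stated.

**Theorem B**: *Let $\Sigma$ be a 2-torus with any non-flat metric, and give $Y=\Sigma\times S^1$ the product metric. There is a sequence of Nahm pole solutions with $\mathfrak{cs}_\infty=0$ and $K_n\to\infty$ such that $|F_{A_n}|$ converges, uniformly on compact sets, to a function that is not identically zero.*

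The sign of $\chi(\nu)$ and the convergent case of Theorem A in [T1] give a compactness criterion.

**Corollary C**: *Suppose that every $\mathbb Z/2$ harmonic 1-form on $(Y,g)$ has negative Euler number. Then any sequence of Nahm pole solutions with $\mathfrak{cs}_\infty$ bounded above has a subsequence that converges modulo gauge to a Nahm pole solution.*

Here is a case where $\mathcal S$ is empty. Suppose that $\mathcal I$ is trivial and that $Y$ has no non-separating sphere. Then $\nu$ extends to an ordinary harmonic 1-form. If its periods are integers, each component of a regular fiber carries non-zero flux of $*\nu$, so it is not a sphere. Thus $\chi(\nu)\le0$. Scaling and Fatou's lemma extend this to arbitrary periods, and Theorem A then forces $\chi(\nu)=0$.

### d) Earlier work

The energy in the second bullet of Theorem A is bounded in [T1] by a multiple of $K_n^{3/2}$. Section 3 reproves that bound. It uses Taubes's idea of following the traceless part of $\langle a\otimes a\rangle$, and an identity of the type used in [MW] and [LT]. Smooth limits were previously available for sequences of *bounded* energy, through [T2] and Parker's work [Pa]. The exponential decay in Lemma 7.1 is of the kind found in those papers.

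Li, Parise and Zhang [LPZ] recently proved that two-valued $L^2_1$ solutions of Dirac equations are Hölder continuous. So the continuity of $\nu$ is not claimed as new. What is needed here is a quantitative version for the approximating solutions. Its proof uses the standard harmonic approximation method and, as in [T4], the equations for individual components of $a$.

For harmonic maps to the circle, the two formulas for $\chi(\nu)$ are due to Stern [St]. The scalar reduction used for Theorem B comes from [GW] and [HM1]. He and Mazzeo [HM2] classify solutions on $\Sigma\times S^1$ in higher genus.

### e) What remains open, and the plan of the paper

Two questions are not answered here. The first is whether $\mathcal S$ can be non-empty when $\chi(\nu)>0$. The second is whether the curvatures are bounded on compact subsets of $U$.

Sections 2–4 give identities, first bounds, and the limit $\nu$. Sections 5 and 6 bound $\mathfrak{cs}(T)$ from below by reducing to the layer where $t$ is comparable to $1/K$. Section 7 proves a regularity theorem that allows energy proportional to $K$. Section 8 proves Theorems A and B.

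### f) Conventions

The number $c_0>1$ depends only on $(Y,g)$. The number $c>1$ may also depend on parameters that have been fixed, but not on the solution. Both can increase from line to line. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm on a slice $\{t\}\times Y$, and $\mathbb B_r(p)$ is a 4-dimensional ball. Repeated indices are summed. The index $n$ is usually omitted.

## 2. Fundamental identities

### a) The first order equations

Write $F_A=dt\wedge E+*B$. Let $a_j$ be the components of $a$ in an oriented orthonormal frame, and set

$$\rho=|a|,\quad M=\langle a\otimes a\rangle,\quad \mathfrak t=M-\tfrac13\rho^2g,\quad C=*(a\wedge a),\quad \mathfrak d=\langle a_1,a_2\times a_3\rangle .$$

When $a$ is viewed as a matrix, $\mathfrak d$ is its determinant and $C=\mathrm{cof}\,a$ is its cofactor matrix. Let $s_1\ge s_2\ge s_3$ be the singular values of $a$, and let $\mathfrak d_-=\max(-\mathfrak d,0)$. The following inequalities can be checked on diagonal matrices:

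$$\begin{gathered}s_1s_2\le|C|,\qquad 3|\mathfrak d|^{4/3}\le|C|^2,\qquad \rho|\mathfrak d|\le\sqrt3|C|^2,\\ \rho^2\le c_0(|\mathfrak t|+|\mathfrak d|^{2/3}),\qquad |\rho^2-3\sqrt3\,\mathfrak d/\rho|\le c_0(|\mathfrak t|+\mathfrak d_-^{2/3}).\end{gathered}\tag{2.1}$$

The equations (1.1) read

$$E=*d_Aa,\qquad\nabla_ta=B-C,\qquad\mathrm{div}\,a=0. \tag{2.2}$$

Since $\langle a_i,C_j\rangle=\mathfrak d\,\delta_{ij}$, they imply

$$\partial_t\mathfrak d=\langle C,B-C\rangle,\qquad\rho\,\partial_t\rho=\langle a,B\rangle-3\mathfrak d,\qquad|\partial_t\mathfrak t|\le c_0\rho|B|. \tag{2.3}$$

Let $\mathfrak p(t)=\int_{\{t\}\times Y}\langle a,B\rangle$. Then $\mathfrak{cs}=\mathfrak p-\int\mathfrak d$, and the Bianchi identity gives

$$\mathfrak p'=\int\big(\langle B,B-C\rangle+|E|^2\big). \tag{2.4}$$

Define a vector field on $Y$ by $X(a)_j=\langle a_i,\nabla_ia_j\rangle-\langle a_j,\mathrm{div}\,a\rangle$. For any pair $(A,a)$ on $Y$, commuting derivatives gives

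$$\mathrm{div}\,X(a)=|\nabla a|^2-|d_Aa|^2-|\mathrm{div}\,a|^2+\mathrm{Ric}(a,a)+2\langle B,C\rangle. \tag{2.5}$$

The same formula, without the last term, holds for a real 1-form.

### b) The second order equation

Let $\bar\nabla$ be the full covariant derivative and $\Delta=-\bar\nabla^\dagger\bar\nabla$. Let $\mathsf Q=a_j\otimes a_j$, an endomorphism of $\mathrm{ad}(P)$, and let $\mathfrak e=|\bar\nabla a|^2+2|C|^2$. Equation (2.1) of [T1] says that

$$\Delta a_j=(\rho^2-\mathsf Q)a_j+\mathrm{Ric}_{jk}a_k. \tag{2.6}$$

Hence

$$\tfrac12\Delta\rho^2=\mathfrak e+\mathrm{Ric}(a,a),\qquad|\Delta M|\le c_0(\mathfrak e+\rho^2). \tag{2.7}$$

On small balls this gives the mean value and Caccioppoli inequalities

$$\sup_{\mathbb B_{r/2}}\rho^2+r^{-2}\int_{\mathbb B_{r/2}}\mathfrak e\le c_0r^{-4}\int_{\mathbb B_r}\rho^2. \tag{2.8}$$

Proposition 2.1 of [T1] supplies higher derivative bounds. If $m\ge c_0$ and $\rho\le m$ on a ball of radius $1/m$, then at its center

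$$|\bar\nabla^{k+1}a|+|\bar\nabla^kF_A|\le c_km^{k+2}\quad(k\ge0). \tag{2.9}$$

### c) Two inequalities for vector valued 1-forms

In this subsection, $a$ is any smooth 1-form on $Y$ with values in a real Hilbert space bundle with a metric connection.

**Lemma 2.1**: *There is a Lipschitz function $h:[0,\infty)\to(0,1]$ that equals 1 on $[0,1]$, obeys $x^{-5/4}\le h(x)\le c_0x^{-5/4}$ for $x\ge1$, and has the following property. If $\lambda>0$ and $h_\lambda=h(|a|/\lambda)$, then*

$$h_\lambda|\nabla a|^2+\langle\nabla h_\lambda,X(a)\rangle\ge\tfrac1{12}h_\lambda|\nabla a|^2-\tfrac14\big(|da|^2+|\mathrm{div}\,a|^2\big).$$

***Proof of Lemma 2.1***: Let $w=|da|+|\mathrm{div}\,a|$. A traceless symmetric $3\times3$ matrix has operator norm at most $\sqrt{2/3}$ times its norm. This gives the Kato inequality $|\nabla\rho|^2\le\frac23|\nabla a|^2+c_0|\nabla a|w$. Also $X(a)=\rho\nabla\rho+O(\rho w)$.

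Suppose that $\beta=-xh'/h$ lies in $[0,\frac54]$. The left side of the asserted inequality is then at least

$$\tfrac16h_\lambda|\nabla a|^2-c_0\beta h_\lambda|\nabla a|w\ \ge\ \tfrac1{12}h_\lambda|\nabla a|^2-c_0\beta^2h_\lambda w^2 .$$

Take $h=\min(1,x^{-\varepsilon},\Lambda x^{-5/4})$ with $\varepsilon$ small and then $\Lambda$ large. This makes $\beta^2h$ as small as required. ∎

The next lemma has no term involving the curvature of the bundle.

**Lemma 2.2**: *If $|a|^2-s_1^2\le\lambda^2$ on all of $Y$, then*

$$\int_Y\big(|\nabla a|^2+|da|^2+|\mathrm{div}\,a|^2+\mathrm{Ric}(a,a)\big)\ge-c_0\big(\lambda^{5/4}\|a\|_2^{3/4}+\lambda^2\big).$$

***Proof of Lemma 2.2***: Where $s_1>\lambda$, write locally $a=\sigma\otimes u+a'$. Here $\sigma$ is a unit section, $u$ is a real 1-form with $|u|=s_1$, and $a'$ is orthogonal to $\sigma$, with $a'(u)=0$ and $|a'|\le\lambda$. The pair $(\sigma,u)$ is unique up to sign.

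Write $\nabla a=\sigma\otimes N+N'$ with $N'$ orthogonal to $\sigma$. Differentiation gives

$$N=\nabla u-\langle\nabla\sigma,a'\rangle,\qquad N'(u)=|u|^2\nabla\sigma-a'(\nabla u).$$

With $\eta=\lambda/s_1$, it follows that $|\nabla u-N|\le\eta|N'|+\eta^2|\nabla u|$. For small $\eta$, therefore,

$$|\nabla u|^2\le(1+4\eta^2)|\nabla a|^2,\qquad|\nabla u-N|\le2\eta|\nabla a|. \tag{2.10}$$

Let $h_*=h(s_1/\Lambda\lambda)$ for a large constant $\Lambda$. Then $\eta^2\le\Lambda^{-2}h_*$ wherever $h_*<1$. Multiply the real version of (2.5) for $u$ by $1-h_*$ and integrate. This gives

$$\int(1-h_*)\big(|\nabla u|^2+\mathrm{Ric}(u,u)\big)-\langle\nabla h_*,X(u)\rangle\ge0 .$$

Subtract this integral from $\int|\nabla a|^2+\mathrm{Ric}(a,a)$. By Lemma 2.1 for $u$ and by (2.10), the terms with derivatives in the difference are pointwise at least

$$\big(\tfrac1{12}h_*-c_0\Lambda^{-2}h_*\big)|\nabla a|^2-\tfrac12\big(|da|^2+|\mathrm{div}\,a|^2\big).$$

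Fix $\Lambda$ so that the first coefficient is positive. The remaining terms are bounded by $c_0(h_*|a|^2+\lambda^2)\le c_0(\lambda^{5/4}|a|^{3/4}+\lambda^2)$. ∎

## 3. First bounds for Nahm pole solutions

Define

$$H(t)=\int_{(0,t]\times Y}\big(|B|^2+|E|^2+|\nabla a|^2\big),\qquad\tilde{\mathfrak p}(t)=\mathfrak p(t)+\tfrac1{2\sqrt3}\int_{\{t\}\times Y}R\rho .$$

**Proposition 3.1**: *There exists $\kappa>1$ such that a Nahm pole solution with $K\ge\kappa$ and $\mathfrak{cs}_\infty\le K$ obeys the following for $t\le2$.*

- *$H(3)\le\kappa K^2$, and $K(t)\le\kappa(t^{-1}+K)$, and $\|\mathfrak t(t)\|_1\le\kappa(K^2+Kt^{-1/2})$.*
- *$H(t)\le2\tilde{\mathfrak p}(t)+\kappa(tK^2+t^{1/2}K)$.*
- *$H(K^{-1/2})+\int_{[K^{-1/2},\infty)\times Y}|D_Aa|^2\le\kappa K^{3/2}$.*

***Proof of Proposition 3.1***: The proof has four parts. Write $H$ for $H(3)$.

*Part 1*: By (2.1) and (2.3), $\partial_t\mathfrak d\le-|\mathfrak d|^{4/3}+\frac12|B|^2$ on each line $(0,\infty)\times\{y\}$. Compare with $f'=-|f|^{4/3}$, forwards for the upper bound and by the absence of blow up for the lower bound. This gives

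$$-27-\tfrac12\int_t^{t+1}|B|^2\ \le\ \mathfrak d(t)\ \le\ 27t^{-3}+\tfrac12\int_0^t|B|^2. \tag{3.1}$$

Consequently, for $t\le2$,

$$K(t)^2\le c_0\big(\|\mathfrak t(t)\|_1+t^{-2}+H^{2/3}\big). \tag{3.2}$$

Add half the integral of (2.5) to (2.4) and use (2.3). The result is

$$\tilde{\mathfrak p}'=\int\Big(|B|^2+\tfrac12|E|^2+\tfrac12|\nabla a|^2+\mathfrak r(a)+\frac{R\langle a,B\rangle}{2\sqrt3\rho}\Big), \tag{3.3}$$

where $\mathfrak r(a)=\frac12\langle\mathrm{Ric},\mathfrak t\rangle+\frac R6(\rho^2-3\sqrt3\,\mathfrak d/\rho)$. By (2.1) and (3.1),

$$\|\mathfrak r(a)\|_1\le c_0\big(\|\mathfrak t\|_1+1+H^{2/3}\big)\quad\text{for }t\le2. \tag{3.4}$$

*Part 2*: This part shows that $\tilde{\mathfrak p}(t)\to0$ as $t\to0$. By (2.3), $\|\mathfrak t\|_1=O(t^{-1/2})$ for any one solution. So $\tilde{\mathfrak p}'$ is integrable near 0, and it is enough to consider a sequence of times.

For small $t$, the Nahm pole condition and (3.1) give $\mathfrak d>0$. The polar decomposition of $a$ on the slice then identifies $\mathrm{ad}(P)$ with $TY$. It identifies $a$ with a symmetric tensor $S$ such that $tS$ is close to $g$. Write $A$ as the Levi-Civita connection plus $b$. Then

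$$(\nabla_ka)_j=(\nabla_kS)_j+b_k\times S_j,\qquad B=G+\mathrm{curl}\,b+\mathrm{cof}\,b, \tag{3.5}$$

where $G=\mathrm{Ric}-\frac12Rg$ and $(\mathrm{curl}\,b)_i=\varepsilon_{ijk}\nabla_jb_k$. Integration by parts shows that $\mathfrak p$ is the integral of

$$\mathcal Q(S,b)=\langle G,S\rangle+\langle\mathrm{curl}\,S,b\rangle+\langle S,\mathrm{cof}\,b\rangle. \tag{3.6}$$

Since $S=M^{1/2}$, one has $|\nabla S|\le c_0|\nabla a|$ and $|b|\le c_0t|\nabla a|$, and also $S=\rho g/\sqrt3+O(t|\mathfrak t|)$. As $\mathrm{tr}\,G=-R/2$, this gives $|\tilde{\mathfrak p}|\le c_0t(\|\nabla a\|_2^2+\|\mathfrak t\|_1)$. The right side tends to zero along a sequence of times.

*Part 3*: Fix a small $T$. Let $\mathcal K$ be one plus the supremum of $K(\cdot)$ on $[T/2,4]$, and let $I=\int_0^T\|\mathfrak t\|_1$. By (2.3) and (3.2),

$$I\le c_0\mathcal K^2+c_0\int_0^TtK(t)\|B\|_2\le c_0\mathcal K^2+c_0\big(T^2I+1+H^{2/3}\big)^{1/2}H^{1/2}.$$

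Thus $I\le c_0(\mathcal K^2+T^2H+H^{5/6})$.

By (2.7) and (2.2), $H-H(T)\le c\mathcal K^2$, where $c$ depends on $T$. So $\tilde{\mathfrak p}(t)\le c\mathcal K^2$ for some $t\in[T,2T]$. Integrating (3.3) up to this time gives $H\le c\mathcal K^2+c_0(T^2H+H^{5/6})$. Now fix $T$ with $c_0T^2\le\frac12$, to conclude that $H\le c_0\mathcal K^2$.

Let $J(t)=\int_t^TK(\cdot)^2$. Then $\|\mathfrak t(t)\|_1\le c_0(\mathcal K^2+\mathcal KJ^{1/2})$, so (3.2) gives $-J'\le c_0(t^{-2}+\mathcal K^2+J)$. Hence $J\le c_0(t^{-1}+\mathcal K^2)$. With (3.3) and (3.4), this proves the first two bullets with $\mathcal K$ in place of $K$.

*Part 4*: Fix $t\le1$. Let $\eta$ increase from 0 at time $t/2$ to 1 at time $t$, with $|\eta'|\le c_0/t$. Differentiate $\tilde{\mathfrak p}-\eta^4\int\mathfrak d$. The new terms in the integrand are

$$\eta^4\big(|C|^2-\langle B,C\rangle\big)-4\eta^3\eta'\mathfrak d\ \ge\ -\tfrac12|B|^2-c_0t^{-4},$$

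where the inequality uses $|\mathfrak d|\le|C|^{3/2}$. Integration gives

$$\tfrac14H(t)\le\mathfrak{cs}(t)+c_0\big(t^{-3}+\mathcal K+t\mathcal K^2\big).$$

Take $t=\mathcal K^{-1/2}$. Then $\mathfrak{cs}_\infty-\mathfrak{cs}(t)\le c_0\mathcal K^{3/2}$. This bounds the integral of $|\nabla_ta|^2$ over later times, so $K(\cdot)$ varies by at most $c_0\mathcal K^{3/4}$ on $[T/2,4]$. Thus $\mathcal K\le2K$ when $K$ is large. Taking $t=K^{-1/2}$ now gives the third bullet. ∎

The hypotheses of Proposition 3.1 are assumed in Sections 4–6. The third bullet and (2.8) give $\rho\le cK$ on any fixed compact set when $K$ is large.

## 4. Decay of the energy and the limit 1-form

### a) Decay on small balls

Set

$$\mathcal D(p,r)=r^{-2}\int_{\mathbb B_r(p)}\mathfrak e,\qquad\mathcal E(p,r)=\int_{\mathbb B_r(p)}|D_Aa|^2 .$$

**Lemma 4.1**: *Given $\gamma\in(0,1]$, there exist $\theta\in(0,\frac14)$, $\varepsilon>0$ and $\kappa>1$ with the following property. Suppose that $\rho\le m$ on $\mathbb B_r(p)$ and that the average of $\rho^2$ there is at least $\gamma m^2$. Put*

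$$r_j=\theta^jr,\qquad d_j=m^{-2}\mathcal D(p,r_j),\qquad\omega_j=(mr_j)^{-2}\mathcal E(p,r_j)+r_j^2 .$$

*Suppose that $mr_J\ge1/\varepsilon$ and $\sqrt{d_0}+\sum_{j<J}\sqrt{\omega_j}\le\varepsilon$. Then for each $j<J$:*

- *$d_{j+1}\le\theta d_j+\kappa\omega_j$.*
- *The average of $\rho^2$ on $\mathbb B_{r_{j+1}}(p)$ is at least $\frac12\gamma m^2$.*

***Proof of Lemma 4.1***: Use induction on $j$. The constants are chosen in the order $\theta$, $\kappa$, $\varepsilon$. Trivialize $TY$ by radial parallel transport, and put $\delta_i=d_i+r_i^2$.

The induction hypothesis makes $\sum_{i\le j}\sqrt{\delta_i}$ small with $\varepsilon$. By the Poincaré inequality, the averages of $M$ on $\mathbb B_{r_i}$ and $\mathbb B_{r_{i+1}}$ differ by at most $c_0\theta^{-2}m^2\sqrt{\delta_i}$. Summing gives the second bullet.

Subtract from $M$ its average on $\mathbb B_{r_j}$, divide by $m^2\sqrt{\delta_j}$, and rescale to the unit ball. The resulting matrix is bounded in $L^2_1$. By (2.7), its Laplacian has $L^1$ norm at most $c_0\sqrt{\delta_j}$. Rellich's theorem shows that it is as close as desired in $L^2$ to a harmonic matrix when $\varepsilon$ is small. So if $M'$ is the average of $M$ on $\mathbb B'=\mathbb B_{2\theta r_j}$, then

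$$\text{the average of }|M-M'|^2\text{ on }\mathbb B'\text{ is at most }c_0\theta^2m^4\delta_j. \tag{4.1}$$

The average of $s_2^2\le|C|$ on $\mathbb B'$ is small compared with $m^2$. So $m^{-2}M'$ is close to a rank one matrix with trace at least $\gamma/4$. Rotate the frame so that its first vector is the top eigenvector of $M'$, and let $a'=(a_2,a_3)$. Then

$$|a'|^2\le c\,m^{-2}\big(|M-M'|^2+|C|^2\big), \tag{4.2}$$

with $c$ depending only on $\gamma$. Where $|M-M'|\ge m^2/c$, this holds because $\rho\le m$. Elsewhere, $s_2\le|C|/s_1\le c|C|/m$, and the top eigenvectors of $M$ and $M'$ differ by at most $cm^{-2}|M-M'|$.

Apply the Caccioppoli argument to the $j=2,3$ components of (2.6). Their potential terms sum to at least $|C|^2$, so

$$\int_{\mathbb B_{\theta r_j}}\big(|\bar\nabla a'|^2+|C|^2\big)\le c_0(\theta r_j)^{-2}\int_{\mathbb B'}|a'|^2+c_0m^2r_j^4 .$$

The derivatives of $a_1$ are determined by those of $a'$, by $D_Aa$, and by $\mathrm{div}\,a=0$. Hence $|\bar\nabla a|^2\le c_0(|\bar\nabla a'|^2+|D_Aa|^2+r_j^2m^2)$. With (4.1) and (4.2), this gives

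$$d_{j+1}\le c\,\theta^2\delta_j+c\,\theta^{-4}(mr_j)^{-2}d_j+c_0\theta^{-2}\omega_j .$$

Choose $\theta$ with $c\theta\le\frac12$, and then $\kappa$ and $\varepsilon$. ∎

**Proposition 4.2**: *There exists $\alpha\in(0,\frac14]$ with the following property. Given a compact subset of $(0,\infty)\times Y$, there exists $c$ such that $\mathcal D(p,r)\le cK^2r^{2\alpha}$ whenever $p$ is in that subset, $K\ge c$, and $K^{-1/20}\le r\le1/c$.*

***Proof of Proposition 4.2***: Let $m(r)$ be the supremum of $\rho$ on $\mathbb B_r(p)$. Green's formula and (2.7) give

$$m(r/4)^2\le(1+c_0r^2)\,m(r)^2-c_0^{-1}\mathcal D(p,r/2).$$

If $m(r/4)\ge\frac12m(r)$, then (2.8) shows that the average of $\rho^2$ on $\mathbb B_{r/2}(p)$ is at least $\gamma m(r)^2$, with $\gamma=c_0^{-1}$. Take $\varepsilon$ from Lemma 4.1 for this $\gamma$. There is then $\alpha\in(0,\frac14]$ such that each small $r$ obeys one of the following:

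1. $m(r/4)\le4^{-\alpha}m(r)$.
2. $m(r/4)\ge\frac12m(r)$ and $\mathcal D(p,r/2)\le\frac14\varepsilon^2m(r)^2$.

Start from a fixed small radius, and divide by 4 as long as the first case holds. At these radii $m(r)\le cKr^\alpha$, and (2.8) gives the assertion.

Let $r_*$ be the first radius where the first case fails, and put $m=m(r_*)\le cKr_*^\alpha$. If $m\le K^{19/20}$, then (2.8) gives $\mathcal D(p,r)\le c_0m^2\le c_0K^2r^2$ at the remaining radii.

Otherwise apply Lemma 4.1 on $\mathbb B_{r_*/2}(p)$. Since $\mathcal E\le c_0K^{3/2}$, one has $\omega_j\le2r_j^2$ for $r_j\ge\theta K^{-1/20}$. So $d_j\le c\,\theta^j$, and $\mathcal D(p,r)\le c\,m^2r/r_*\le cK^2r^{2\alpha}$. ∎

### b) The limit

**Proposition 4.3**: *The sequence in Theorem A has a subsequence for which the first bullet of that theorem holds.*

***Proof of Proposition 4.3***: The tensors $K^{-2}M$ are locally bounded in $L^\infty\cap L^2_1$. Let $\mathcal T$ be a limit, weakly in $L^2_1$ and strongly in each $L^p$. By Proposition 3.1, $\mathcal T$ is independent of $t$ and $\int_Y\mathrm{tr}\,\mathcal T=1$. Its rank is at most one because $s_2^2\le|C|$. Proposition 4.2 and Morrey's lemma show that it is Hölder continuous.

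Let $Z$ be the zero locus of $\mathcal T$, and write $\mathcal T=\nu\otimes\nu$ on $Y-Z$. The bound $|\nabla M|\le2\rho|\nabla a|$ and lower semicontinuity give $\nabla\nu\in L^2$. By (2.2),

$$|\mathrm{div}M-\tfrac12d\rho^2|\le c_0\rho|E|,\qquad|\langle M,\mathrm{curl}\,M\rangle|\le c_0\big(\rho^3|E|+\rho|C||\nabla a|\big).$$

In the limit, the first inequality gives $\mathrm{div}\,\nu=0$ and $\iota_\nu d\nu=0$. The second gives $\nu\wedge d\nu=0$. So $\nu$ is closed and coclosed.

Finally, a theorem of Taubes [T3] says that the zero locus of a non-zero harmonic $\mathcal I$-valued 1-form, with Hölder continuous norm and square integrable derivative, has Hausdorff codimension at least 2. So $Z$ is nowhere dense and has measure zero. ∎

**Lemma 4.4**: *For a $\mathbb Z/2$ harmonic 1-form, $|\nabla\nu|^2/|\nu|$ is integrable and $\int\mathfrak k|\nu|=2\pi\chi(\nu)$.*

***Proof of Lemma 4.4***: Let $m=|\nu|$ and $h_\lambda=h(m/\lambda)$. Multiply (2.5) for $\nu$ by $1-h_\lambda$ and integrate. Letting $\lambda\to0$ gives $\int|\nabla\nu|^2+\mathrm{Ric}(\nu,\nu)=0$. Subtraction then gives

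$$\int h_\lambda\big(|\nabla\nu|^2+\mathrm{Ric}(\nu,\nu)\big)+\langle\nabla h_\lambda,X(\nu)\rangle=0 .$$

By Lemma 2.1, the integral of $|\nabla\nu|^2$ over $\{m\le\lambda\}$ is $O(\lambda^{5/4})$. A dyadic sum proves the first assertion.

Let $v=\nu/m$, and let $\mathrm{II}$ be the second fundamental form of the leaves. Harmonicity gives

$$2m^2\det\mathrm{II}=2|\nabla m|^2-|\nabla\nu|^2,\qquad m\Delta m=|\nabla\nu|^2-|\nabla m|^2+m^2\mathrm{Ric}(v,v).$$

The Gauss equation is $\mathfrak k=\det\mathrm{II}-G(v,v)$. Together these give

$$m\mathfrak k=\tfrac12\big(|\nabla\nu|^2/m+Rm\big)-\Delta m .$$

The integral of $\Delta m$ is zero, because $|\int(1-h_\lambda)\Delta m|\le c_0\int h_\lambda|\nabla\nu|^2/m\to0$. ∎

## 5. From the boundary layer to a fixed time

**Proposition 5.1**: *Fix $T\in(0,1]$ and $L\ge1$. As $K\to\infty$,*

$$\mathfrak{cs}(T)\ge\mathfrak p(L/K)-c_0L^{-1/4}K-o(K).$$

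The Ricci term in $\mathfrak p'$ has size $K^2$. For short times it is almost cancelled by $|\nabla a|^2$, as Lemma 5.2 shows. After that, weights are used to deform $\mathfrak p$ to the monotone function $\mathfrak{cs}$.

### a) The cancellation on a slice

**Lemma 5.2**: *Let $\delta=\alpha/64$. If $K$ is large and $t\in[K^{-1},K^{-1/2}]$, then*

$$\int_{\{t\}\times Y}\big(|\nabla a|^2+|E|^2+\mathrm{Ric}(a,a)\big)\ge-c_0K^2\big((Kt)^{-5/4}+K^{-2\delta}\big).$$

***Proof of Lemma 5.2***: The proof has two parts. Assume that $\|\nabla a\|_2\le c_0K$ on the slice, since otherwise the left side is positive.

*Part 1*: Let $\ell=K^{-1/20}$. Define $M^\ell(t,y)$ by parallel transporting $M(t,\exp_y\zeta)$ to $y$ and averaging over $|\zeta|\le\ell$. This part shows that $M^\ell$ is everywhere close to having rank one.

Apply (2.3) on $[t,K^{-1/2}]$, and use the bound for $\nabla_ta$ at later times. Proposition 3.1 then gives

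$$\|\mathfrak t(t)-\mathfrak t(s)\|_1\le c_0K^{7/4}\quad\text{for }s\in[1,2]. \tag{5.1}$$

The tensor $M-s_3^2g$ is a Lipschitz function of $\mathfrak t$. By (3.1), $s_3^2\le|\mathfrak d|^{2/3}$ is at most $c_0t^{-2}$ plus a function with $L^1$ norm at most $c_0K^{4/3}$. Thus

$$|M^\ell(t,y)-M^\ell(s,y)|\le c_0\big(t^{-2}+\ell^{-3}K^{7/4}\big).$$

Average over $s\in[1,1+\ell]$. On the resulting cylinder, Proposition 4.2 shows that the mean oscillation of $M$ is at most $c_0K^2\ell^\alpha$, and that the average of $s_2^2\le|C|$ is at most $c_0K/\ell$. So the two smaller eigenvalues of $M^\ell(t,y)$ have sum at most

$$\lambda^2=c_0\big(t^{-2}+K^{2-\alpha/20}\big).$$

*Part 2*: Form the Hilbert space bundle whose fiber at $y$ consists of the $L^2$ sections of $\exp_y^*\mathrm{ad}(P)$ over the ball $|\zeta|\le\ell$, with its normalized measure. Give it the metric connection that moves $\zeta$ by Levi-Civita transport and uses $A$ along the resulting path of $\exp\zeta$.

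Let $\tilde a(y)(\zeta)$ be $a(t,\exp_y\zeta)$ with its form index transported to $y$. Then $\langle\tilde a\otimes\tilde a\rangle=M^\ell$. The Jacobi equation shows that $(\nabla\tilde a)(\zeta)$ is the transport of $\nabla a$ from $\exp_y\zeta$, with error $O(\ell^2|\nabla a|+\ell\rho)$.

The geodesic flow preserves the Liouville measure, so averaging over $\zeta$ preserves integrals over $Y$. Each of the four integrals in Lemma 2.2 for $\tilde a$ is therefore within $c_0\ell K^2$ of the corresponding integral for $a$. Apply that lemma to $\tilde a$, with $\lambda$ from Part 1. ∎

### b) Proof of Proposition 5.1

Let $t_1=K^{-1+\delta}$ and $\Lambda=K^{\delta/10}$, and fix an integer $N\ge100/\delta$. Define

$$x=(t-t_1)_+\,\rho/\Lambda,\qquad k=\min\big(1,\ x,\ N^{-1}(Nx)^N\big).$$

As a function of $x$, the weight $k$ obeys $0\le xk'\le\min(1,Nk)$, and $k=1$ for $x\ge1$. Let $h_*=1$ for $t\le2t_1$, and let $h_*=h(x)$ for $t>2t_1$.

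Use (2.3) and (2.4), and add the integral of $\frac12\mathrm{div}(h_*X(a))$ from (2.5). This gives

$$\begin{aligned}\frac d{dt}\Big(\mathfrak p-\int k\mathfrak d\Big)={}&\int\Big(|B|^2-(1+k-h_*)\langle B,C\rangle+k|C|^2-\mathfrak d\,\partial_tk\Big)\\&+\frac12\int\Big((2-h_*)|E|^2+h_*\big(|\nabla a|^2+\mathrm{Ric}(a,a)\big)+\langle\nabla h_*,X(a)\rangle\Big).\end{aligned}\tag{5.2}$$

Consider the first integrand. Where $x>1$, it is $|B|^2-(2-h_*)\langle B,C\rangle+|C|^2\ge0$. Where $x\le1$, one has $h_*=1$, and the quadratic terms are at least $\frac12|B|^2+\frac12k|C|^2$. Moreover,

$$-\mathfrak d\,\partial_tk=xk'\Big(\frac{3\mathfrak d^2-\langle a,B\rangle\mathfrak d}{\rho^2}-\frac{\mathfrak d}{t-t_1}\Big)\ge-\tfrac1{12}|B|^2-\frac{Nk|\mathfrak d|}{t-t_1}.$$

If $(t-t_1)\rho\ge4N$, the last term has size at most $\frac12k|C|^2$, by (2.1). Otherwise its size is at most $c_0\Lambda^{-N}\rho^4$. For $t\ge1/K$, (2.8) gives $\rho^2\le c_0t^{-3}K^2\le c_0K^5$, so $\Lambda^{-N}\rho^4\le c_0$. Thus the first integral in (5.2) is at least $-c_0$.

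For $t\in[L/K,2t_1]$, Lemma 5.2 applies to the second integral. Its total contribution over these times is at least $-c_0(L^{-1/4}K+K^{1-\delta})$.

For $t>2t_1$, Lemma 2.1 bounds the second integral from below by

$$-c_0\int h_*\rho^2\ \ge\ -c_0(\Lambda/t)^{5/4}K^{3/4}.$$

Its total contribution over these times is at least $-c_0K^{1-\delta/8}$.

Finally, $k=0$ at time $L/K$. At time $T$, one has $k=1$ except where $\rho\le2\Lambda/T$. So $\int(1-k)|\mathfrak d|\le c_0(\Lambda/T)^3=o(K)$ there. Integrating (5.2) proves the proposition. ∎

## 6. The boundary layer and the Euler number

**Proposition 6.1**: *After passing to a subsequence in Proposition 4.3, for each $T>0$,*

$$\liminf_{n\to\infty}K_n^{-1}\mathfrak{cs}_n(T)\ge-2\pi\chi(\nu).$$

***Proof of Proposition 6.1***: The proof has five parts. Put $z=K_nt$, and on $Y-Z$ put $m=|\nu|$ and $v=\nu/m$.

*Part 1*: Proposition 5.1 gives $\mathfrak p(L/K)\le c_0K$. By Proposition 3.1, therefore, $H(L/K)\le c_0LK$ for each fixed $L\ge1$ and all large $n$.

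Identify $\mathrm{ad}(P)$ with $TY$ as in (3.5) at a very small time $t_n$. By Part 2 of the proof of Proposition 3.1, this time can be chosen so that $K_nt_n\to0$ and the $L^2$ norm of $b$ there tends to zero. Extend the identification by parallel transport in $t$.

Then $a_n/K_n$ is a tensor $S_n$, not necessarily symmetric, and $A_n$ is the Levi-Civita connection plus $b_n$. Let $N_n=K_n^{-1}\nabla a_n$ and $f_n=K_n^{-2}B$. The equations become

$$\partial_zS_n=-\mathrm{cof}\,S_n+f_n,\qquad N_{n,kj}=(\nabla_kS_n)_j+b_{n,k}\times S_{n,j},$$
$$\partial_zb_{n,i}=\varepsilon_{ikj}N_{n,kj},\qquad N_{n,jj}=0 .$$

On $(0,L]\times Y$, the integral of $|N_n|^2$ is at most $c_0L$, and that of $|f_n|^2$ tends to zero. In particular, $b_n$ is bounded in $L^2$ on compact sets.

*Part 2*: This part shows that, almost everywhere, $S_n$ converges to

$$S=m\coth(mz)\,v\otimes v+\frac m{\sinh(mz)}\,(g-v\otimes v). \tag{6.1}$$

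Let $\mathfrak t_n$ be the traceless part of $S_n^TS_n$. Use (5.1) and pass to a subsequence. Then, for almost every $y$, $\int_0^L|f_n|^2dz\to0$ for all $L$, and $\mathfrak t_n(1,y)$ tends to the traceless part of $\nu\otimes\nu$. Fix such a $y$.

Let $\Theta_n=\sup_{z\le L}z|S_n|$, which is finite. By (2.3),

$$|\mathfrak t_n(z)-\mathfrak t_n(1)|\le c\,\Theta_nz^{-1/2}\|f_n\|_{L^2(0,L)} .$$

The argument for (3.1) gives $|\det S_n|\le c(z^{-3}+1)$. So (2.1) gives $\Theta_n^2\le c(1+\Theta_n)$, and $\Theta_n$ is bounded.

For small $z$, and as long as $z|S_n|\ge1$, the determinant stays positive and

$$\partial_z|S_n|^{-1}=3^{-1/2}+O\big(z^{3/2}+z^2|f_n|\big).$$

The Nahm pole condition starts this inequality off. By continuity, $z|S_n|=\sqrt3+O(z^{3/2})$ on an interval $(0,z_0]$ that is independent of $n$. On this interval, the orthogonal factor in the polar decomposition of $S_n$ has derivative $O(z|f_n|)$. That factor is the identity at $z=K_nt_n$.

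Any locally uniform subsequential limit thus solves $\partial_zS=-\mathrm{cof}\,S$ and obeys $zS\to g$. Near $z=0$ it is positive and symmetric, with $S^2=\nu\otimes\nu+s^2g$ for a function $s>0$. Then $s'=-s\sqrt{s^2+m^2}$ and $zs\to1$, which gives (6.1).

The functions $|S_n|$ are locally bounded in $L^\infty_zL^2_y\cap L^2_zL^6_y$. So the convergence is strong in $L^2$ on compact sets.

*Part 3*: Pass to weak $L^2$ limits $b$ and $N$. For the rest of the proof, write $E_i=\varepsilon_{ikj}N_{kj}$. The limits obey

$$N_{kj}=(\nabla_kS)_j+b_k\times S_j,\qquad\partial_zb=E,\qquad N_{jj}=0, \tag{6.2}$$

and $\int_{(0,L]\times Y}|N|^2\le c_0L$ for $L\ge1$.

Integrate (3.3) up to $t=L/K$, divide by $K$, and discard $|B|^2$. The term with $\langle a,B\rangle/\rho$ tends to zero. By (3.4), the part of the integral of $\mathfrak r$ where $z\le z_0$ is $O(z_0)+o(1)$. Lower semicontinuity therefore gives

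$$\liminf K_n^{-1}\tilde{\mathfrak p}(L/K_n)\ge\int_{(0,L]\times Y}\big(\tfrac12|N|^2+\tfrac12|E|^2+\mathfrak r(S)\big). \tag{6.3}$$

To evaluate the right side, use the function $\mathcal Q=\mathcal Q(S,b)$ from (3.6). Its gradient with respect to $b$ is $E$. Expansion in powers of $b$ gives the algebraic identity

$$|E|^2+|N_{jj}|^2-|N|^2=I(S)+2\langle\mathrm{curl}\,\mathrm{cof}\,S,b\rangle+2\langle\mathrm{cof}\,S,\mathrm{cof}\,b\rangle,$$

where $I(S)$ is the value of the left side at $b=0$. With (6.2) and $\partial_zS=-\mathrm{cof}\,S$, this implies

$$\partial_z\mathcal Q=\tfrac12|N|^2+\tfrac12|E|^2+\tfrac12I(S)-\langle G,\mathrm{cof}\,S\rangle. \tag{6.4}$$

For each $z$, the tensor $S$ is a smooth function of $\nu\otimes\nu$, so it is in $L^\infty\cap L^2_1(Y)$. By approximation, the integral of (2.5) holds for $S$ and the Levi-Civita connection. It says that

$$\int_Y\big(\tfrac12I(S)-\langle G,\mathrm{cof}\,S\rangle\big)=\tfrac12\int_Y\langle\mathrm{Ric},S^2\rangle. \tag{6.5}$$

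*Part 4*: For almost every $y$, (6.2) is a linear ordinary differential equation for $b$, with a linear constraint. The bound on $N$ shows that $|b|/z$ is square integrable near 0 and that $b$ grows at most polynomially. Use $mz$ as the variable. This reduces to the case $m=1$, with inhomogeneous terms that are linear in the traceless symmetric matrix $W=\nabla\nu/m$. Consider any solution of this reduced problem.

Near $z=0$, the equation is

$$\partial_zb=z^{-1}\big((\mathrm{tr}\,b)g-b^T\big)+O(z)(1+|b|).$$

The eigenvalues of the leading term are $2$, $1$ and $-1$. The integrability condition excludes the last, so $b=O(z)$.

For large $z$, take a frame with first vector $v$. Define $\omega_k\perp v$ by $\nabla_kv=\omega_k\times v$, and put $\beta_k=b_k+\omega_k$. Up to terms that are $O(e^{-z/2})(1+|\beta|)$, the constraint says that $\beta_1\times v=0$, and the equation says that

$$\partial_z\beta_1=0,\qquad\partial_z\beta_2=\beta_3\times v,\qquad\partial_z\beta_3=-\beta_2\times v .$$

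This limiting system is symmetric, with eigenvalues $0$ and $\pm1$. So a solution of polynomial growth converges as $z\to\infty$, with $\beta_k\times v\to0$ and $E\to0$.

Suppose that $W=0$. The computation for (6.4) then gives $\partial_z\langle S,\mathrm{cof}\,b\rangle=\frac12(|N|^2+|E|^2)$. The quantity $\langle S,\mathrm{cof}\,b\rangle$ tends to zero at both ends, so $N=0$ and hence $b=0$.

Thus $b$ is determined linearly by $W$, which lies in a finite dimensional space. Undoing the scaling gives $|b|\le c_0\min(1,mz)|\nabla\nu|/m$. Also $|\nabla S|\le c_0\min(1,mz)|\nabla\nu|$ by (6.1). Hence

$$|\mathcal Q-\langle G,S\rangle|\le c_0\min(1,mz)\,|\nabla\nu|^2/m. \tag{6.6}$$

As $z\to\infty$, the quantity $\langle E,b\rangle=\langle\mathrm{curl}\,S,b\rangle+2\langle S,\mathrm{cof}\,b\rangle$ tends to zero. The part of $b_k$ orthogonal to $v$ tends to $-\omega_k$. Therefore, by the Gauss equation,

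$$\mathcal Q\to m\big(G(v,v)-\langle v,\omega_2\times\omega_3\rangle\big)=m\big(G(v,v)-\det\mathrm{II}\big)=-m\mathfrak k. \tag{6.7}$$

*Part 5*: Since $S=g/z+O(z)$, (6.6) and Lemma 4.4 show that $\int_Y(\mathcal Q+\frac1{2\sqrt3}R|S|)$ tends to zero as $z\to0$. By (6.4) and (6.5), its value at $z=L$ is the right side of (6.3). The integrals of $R|S_n|$ at $z=L$ converge to that of $R|S|$. So

$$\liminf K_n^{-1}\mathfrak p(L/K_n)\ge\int_Y\mathcal Q\big|_{z=L}.$$

By (6.6), (6.7) and Lemma 4.4, the right side tends to $-2\pi\chi(\nu)$ as $L\to\infty$. Now apply Proposition 5.1 and the monotonicity of $\mathfrak{cs}$. ∎

## 7. Regularity when the energy is proportional to $K$

Fix $\gamma\in(0,1]$. In this section $m$ is large, $\rho\le m$ on the region considered, and $c$ depends on $\gamma$. Call a point *regular* if

$$\rho^2\ge\tfrac14\gamma m^2\quad\text{and}\quad|\bar\nabla a|+|F_A|+|C|\le\varepsilon_1m^2$$

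at that point. The small constant $\varepsilon_1$ is fixed in Lemma 7.1.

At a regular point, the top eigenvalue of $\mathsf Q$ exceeds the others by at least $m^2/c$. Let $\sigma$ be a corresponding unit eigenvector, and set

$$u=\langle\sigma,a\rangle,\qquad\mathbb A=A+ia,\qquad\xi=D_{\mathbb A}\sigma=\bar\nabla\sigma+i\,a\times\sigma .$$

Then $\xi$ is orthogonal to $\sigma$, and $|\xi|\le c\varepsilon_1m$. The curvature $F_{\mathbb A}=F_A-a\wedge a+iD_Aa$ has squared norm $2|D_Aa|^2$.

Let $\beta=\sigma\times\xi$. The connection $\mathbb A-\beta$ preserves $\sigma$, so there is a closed real 2-form $f$ with

$$F_{\mathbb A}=\sigma(f+i\,du)+D_{\mathbb A-\beta}\beta+\beta\wedge\beta. \tag{7.1}$$

The middle term on the right is orthogonal to $\sigma$, and the last is parallel to $\sigma$.

### a) Two lemmas about regular points

**Lemma 7.1**: *If $\varepsilon_1$ is small and the ball $\mathbb B_s(x)$ consists of regular points, with $s\ge1/m$, then $|\bar\nabla^k\xi|(x)\le c_km^{k+1}e^{-ms/c}$ for each $k\ge0$.*

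***Proof of Lemma 7.1***: Since $\mathrm{div}\,a=0$, one has $D_{\mathbb A}^\dagger\xi=-\Delta\sigma+(\rho^2-\mathsf Q)\sigma$. The part parallel to $\sigma$ is $|\xi|^2\sigma$, and the orthogonal part is $-(\Delta\sigma)^\perp$. By (2.6),

$$|((\Delta\mathsf Q)\sigma)^\perp|\le c\big(|\bar\nabla a|\,|\bar\nabla a\times\sigma|+m|\xi|\big).$$

Also $|\bar\nabla a\times\sigma|\le c(|\bar\nabla\xi|+m|\xi|)$. Differentiate the eigenvalue equation for $\sigma$ twice and use the spectral gap. For large $m$ this gives

$$|D_{\mathbb A}^\dagger\xi|\le c\varepsilon_1\big(|\bar\nabla\xi|+m|\xi|\big).$$

Next, $D_{\mathbb A}\xi=F_{\mathbb A}\times\sigma$. By (1.1), its real part is the Hodge star of its imaginary part.

Let $\zeta$ be a complex 1-form that vanishes on the boundary of the ball. Integration by parts gives the following two identities, each with error at most $c(\varepsilon_1m^2+1)\int|\zeta|^2$:

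$$\int|D_{\mathbb A}\zeta|^2+|D_{\mathbb A}^\dagger\zeta|^2\approx\int|\bar\nabla\zeta|^2+\sum_j|a_j\times\zeta|^2,$$
$$\int|D_{\mathbb A}\zeta|^2\approx\int|\mathrm{Re}\,D_{\mathbb A}\zeta-*\mathrm{Im}\,D_{\mathbb A}\zeta|^2 .$$

For the second identity, the difference is the imaginary part of $\int\langle D_{\mathbb A}\zeta\wedge D_{\mathbb A}\zeta\rangle$, which Stokes' theorem converts to a curvature term.

Take $\zeta=\eta\xi$ for a real function $\eta$. Since $\xi$ is orthogonal to $\sigma$, one has $\sum_j|a_j\times\xi|^2\ge s_1^2|\xi|^2$. For small $\varepsilon_1$ it follows that

$$m^2\int\eta^2|\xi|^2\le c\int|d\eta|^2|\xi|^2 .$$

Choose $\eta=\exp\big(m(s-\mathrm{dist}(\cdot,x))/c'\big)-1$ with $c'$ large. This gives an exponentially small $L^2$ bound for $\xi$ on $\mathbb B_{1/m}(x)$. Interpolate with (2.9). ∎

**Lemma 7.2**: *Suppose that $1/m\le s\le1/c$ and that the sphere $\Gamma=\partial\mathbb B_s(q)$ consists of regular points. Then*

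$$\mathcal E(q,s)\le\tfrac23s\int_\Gamma|D_Aa|^2+c\,s\,m^2\int_\Gamma|\xi|^2 .$$

***Proof of Lemma 7.2***: By (1.1) and Stokes' theorem, $\mathcal E(q,s)$ is the integral over $\Gamma$ of $\langle a\wedge F_A\rangle-\frac13\langle a\wedge a\wedge a\rangle$. This is the imaginary part of the Chern–Simons invariant of $\mathbb A|_\Gamma$.

Since $\Gamma$ is a 3-sphere, $\sigma$ is globally defined there and $f$ is exact. Expand the Chern–Simons invariant about $\mathbb A-\beta$. The linear and cubic terms vanish because $\beta$ is orthogonal to $\sigma$. So (7.1) gives

$$\mathcal E(q,s)\le\Big|\int_\Gamma u\wedge f\Big|+c_0\int_\Gamma|\xi||F_{\mathbb A}| .$$

On a round 3-sphere of radius $s$, the non-zero eigenvalues of curl have absolute value at least $2/s$. Therefore

$$\Big|\int_\Gamma u\wedge f\Big|\le\tfrac14s(1+c_0s^2)\int_\Gamma\big(|du|^2+|f|^2\big).$$

By (7.1), $|du|^2+|f|^2\le\frac{11}5|D_Aa|^2+c_0|\xi|^4$. Finish with Young's inequality, using $|\xi|\le cm$ and $s^{-1}\le sm^2$. ∎

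### b) The regularity theorem

**Proposition 7.3**: *There exists $\varepsilon_*>0$, depending on $\gamma$, such that every point of $\mathbb B_r(p)$ is regular when the following hold.*

- *$r\le\varepsilon_*$ and $mr\ge1/\varepsilon_*$, and $\rho\le m$ on $\mathbb B_{4r}(p)$.*
- *For each $q\in\mathbb B_{2r}(p)$, the average of $\rho^2$ on $\mathbb B_r(q)$ is at least $\gamma m^2$, and $\mathcal D(q,r)\le\varepsilon_*m^2$.*
- *$\mathcal E(p,4r)\le\varepsilon_*mr$.*

***Proof of Proposition 7.3***: The proof has three parts.

*Part 1*: Let $L=1/\varepsilon$, with $\varepsilon$ from Lemma 4.1. There is $\varepsilon_2>0$ such that, if $\varepsilon_*\le\varepsilon_2$, a point $x\in\mathbb B_{2r}(p)$ is regular provided that

$$\mathcal E(x,s)\le\varepsilon_2ms\quad\text{for all }s\in[L/m,r]. \tag{7.2}$$

Indeed, (7.2) gives $\omega_j\le\varepsilon_2/(mr_j)+r_j^2$. So Lemma 4.1 applies down to a radius $r_J\in[L/m,L/\theta m]$, and $d_J\le c\varepsilon_2$. On that last ball, interpolation with (2.9) makes $m^{-2}\bar\nabla a$ and $m^{-2}C$ as small as desired. The same holds for $m^{-2}F_A$, by (1.1). Thus $\rho/m$ is nearly constant on the ball, and $x$ is regular.

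*Part 2*: Fix $q\in\mathbb B_r(p)$. Constants $\theta_1$, $\Lambda$, $\varepsilon_3$, $L_1$ and $\varepsilon_*\le\varepsilon_3$ will be chosen in that order. The claim is that

$$\mathcal E(q,s)\le\varepsilon_3ms \tag{7.3}$$

at each radius $s=\theta_1^jr$, up to and including the first one below $L_1/m$. It holds for $j=0$. Assume it up to a given such $s\ge L_1/m$.

If $\varepsilon_3\le\theta_1\varepsilon_2/c_0$, then each $x\in\mathbb B_{s/2}(q)$ obeys the inequality in (7.2) at all radii in $[s/10,r]$. An irregular $x$ must therefore violate it at some radius in $[L/m,s/10]$.

Vitali's lemma gives disjoint balls $\mathbb B_{\varrho_i}(x_i)\subset\mathbb B_s(q)$ on which that inequality fails, and whose five-fold enlargements cover the irregular points of $\mathbb B_{s/2}(q)$. Their radii obey

$$\sum\varrho_i\le\frac{\mathcal E(q,s)}{\varepsilon_2m}\le\frac{\varepsilon_3}{\varepsilon_2}\,s .$$

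As $\varrho_i\ge1/m$, there are at most $\mathcal E(q,s)/\varepsilon_2$ of these balls.

Take $\Lambda\ge10$. Call a radius $s'\in[\theta_1s,s/4]$ *good* if $\partial\mathbb B_{s'}(q)$ misses every $\mathbb B_{\Lambda\varrho_i}(x_i)$. When $\varepsilon_3$ is small, the other radii have total measure at most $\theta_1s$. At a point $x$ on a good sphere, Lemma 7.1 gives

$$m^2|\xi|^2\le c\,m^4\Big(e^{-ms/c}+\sum_ie^{-m\,\mathrm{dist}(x,x_i)/c}\Big),$$

and $\mathrm{dist}(x,x_i)\ge\Lambda/m$ for every $i$. So the integral of $m^2|\xi|^2$ over the union of the good spheres is at most $c\,e^{-ms/c}+c\,e^{-\Lambda/c}\mathcal E(q,s)$.

*Part 3*: At a good radius $s'$, Lemma 7.2 says that

$$\frac{d\mathcal E}{ds'}-\frac3{2s'}\,\mathcal E\ge-c\,m^2\int_{\partial\mathbb B_{s'}(q)}|\xi|^2 .$$

At the other radii $\mathcal E$ is non-decreasing, and the integral of $ds'/s'$ over them is at most 1. Integration gives

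$$\mathcal E(q,\theta_1s)\le c\big(\theta_1^{3/2}+e^{-\Lambda/c}\big)\mathcal E(q,s)+c\,e^{-ms/c}.$$

Choose $\theta_1$ and $\Lambda$ so that the coefficient of $\mathcal E(q,s)$ is at most $\theta_1/2$. Take $L_1$ to be a large constant multiple of $|\ln\varepsilon_3|$. Then $\theta_1L_1\ge1$, and the last term is at most $\frac12\theta_1\varepsilon_3ms$. This proves (7.3) at the radius $\theta_1s$.

At the last radius reached, $\mathcal E\le\varepsilon_3L_1$. This is less than $\varepsilon_2$ when $\varepsilon_3$ is small. Together with (7.3), it gives (7.2) at $q$. So $q$ is regular. ∎

## 8. Proofs of Theorems A and B

### a) Proof of Theorem A

The first bullet is Proposition 4.3. The integral in the second bullet equals $\mathfrak{cs}_\infty-\mathfrak{cs}(T)$. So that bullet follows from Proposition 6.1, and it implies $\chi(\nu)\ge0$ because the integral is non-negative.

Pass to a subsequence such that $K_n^{-1}|D_{A_n}a_n|^2$ converges to a Radon measure $\mu$ on $(0,\infty)\times Y$. Its total mass is at most $2\pi\chi(\nu)$.

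Let $p\in(0,\infty)\times(Y-Z)$, and put $m=\kappa_1K_n|\nu(p)|$. By (2.8), Propositions 4.2 and 4.3, and the continuity of $|\nu|$, there are constants $\kappa_1$ and $\gamma$, independent of $p$, with this property: for each sufficiently small $r$, the first two bullets of Proposition 7.3 hold for all large $n$. The third bullet also holds for all large $n$ if

$$\mu\big(\overline{\mathbb B}_{4r}(p)\big)<\varepsilon_*\kappa_1|\nu(p)|\,r. \tag{8.1}$$

Let $U$ be the union of the balls $\mathbb B_{r/2}(p)$ over all such $p$ and $r$ that obey (8.1). Let $\mathcal S$ be its complement in $(0,\infty)\times(Y-Z)$. At a point of $\mathcal S$, (8.1) fails for all small $r$. The density theorem for Radon measures then gives

$$\int_{\mathcal S}|\nu|\,d\mathcal H^1\le c_0\,\mu\big((0,\infty)\times Y\big)\le c_0\chi(\nu).$$

If $\chi(\nu)=0$, then $\mu=0$ and $\mathcal S$ is empty. This proves the third bullet.

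On a compact subset of $U$, Proposition 7.3 and Lemma 7.1 show that $\xi$ and its derivatives are exponentially small in $K_n$. The same therefore holds for $\bar\nabla\sigma$ and $a-\sigma u$. By (1.1) and (7.1), it also holds for

$$f-*du,\qquad d^\dagger u,\qquad F_A-\sigma f .$$

Since $df=0$, both $u$ and $f$ are harmonic up to exponentially small errors.

The forms $u/K_n$ are bounded, so they are locally precompact in $C^\infty$. Every limit has square $\nu\otimes\nu$. Thus, for large $n$, there is a unique isometry $\tau_n$ from $\mathcal I$ to the line spanned by $\sigma$ with $\langle a_n,\tau_n\otimes\nu\rangle>0$, and $K_n^{-1}a_n-\tau_n\otimes\nu$ tends smoothly to zero.

The second bullet of the theorem and (7.1) bound the local $L^2$ norm of $f$ by $cK_n^{1/2}$. Interior estimates give the same bound for all of its derivatives. This proves the fourth bullet. ∎

### b) Proof of Theorem B

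The proof has three parts. Write the metric on $\Sigma$ as $e^{2\psi}$ times a flat metric, so that $\psi$ is not constant. Let $\Delta_\Sigma$ be its Laplacian. Its Gauss curvature is $-\Delta_\Sigma\psi$.

*Part 1*: Identify $\mathrm{ad}(P)$ with $TY$. Let $e^1,e^2$ be a local oriented orthonormal coframe on $\Sigma$, and let $e^3$ be the unit 1-form on $S^1$. Let $\sigma_1,\sigma_2,\sigma_3$ be the dual frame. Given a function $u$ on $(0,\infty)\times\Sigma$, set

$$a=e^u(\sigma_1e^1+\sigma_2e^2)-(\partial_tu)\,\sigma_3e^3,\qquad A=\text{Levi-Civita}+\sigma_3*_\Sigma d_\Sigma u .$$

Direct computation gives $\mathrm{div}\,a=0$ and

$$E=*d_Aa=\sigma_3*_\Sigma d_\Sigma\partial_tu,\qquad B=\Delta_\Sigma(u+\psi)\,\sigma_3e^3. \tag{8.2}$$

The remaining equation in (2.2) reduces to $(\partial_t^2+\Delta_\Sigma)(u+\psi)=e^{2u}$. Write $u=u_0+w$ with $u_0=\ln(n/\sinh nt)$. The equation becomes

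$$(\partial_t^2+\Delta_\Sigma)(w+\psi)=e^{2u_0}(e^{2w}-1). \tag{8.3}$$

*Part 2*: The right side of (8.3) is increasing in $w$, so the comparison principle holds. The functions $\min\psi-\psi\le0$ and $\max\psi-\psi\ge0$ are a subsolution and a supersolution. Solve the Dirichlet problem with zero data on $[1/j,j]\times\Sigma$ and let $j\to\infty$. This gives a solution $w=w_n$ that lies between these two functions.

For a large $c$ independent of $n$, the functions $\pm c(2t-t^2)$ are barriers on $(0,1]$. Thus

$$|w_n|\le c\min(t,1). \tag{8.4}$$

Now fix $n$. One has $t^2e^{2u_0}\to1$ as $t\to0$, and $\frac74\cdot\frac34<2$. So suitable multiples of $\pm t^{7/4}$ are barriers near $t=0$. Rescaled Schauder estimates then show that the derivatives of $w$ of order $k\le2$ are $O(t^{7/4-k})$. Therefore $t^2\langle a\otimes a\rangle\to g$ and $|F_A|+|\nabla a|=O(t^{-1/4})$, as the Nahm pole condition requires.

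As $t\to\infty$, the bounded function $w+\psi$ has exponentially small Laplacian. By separation of variables, it converges exponentially to a constant, with all derivatives. So $(A,a)$ converges exponentially to a flat abelian connection with $a=n\sigma_3e^3$. It is thus a Nahm pole solution with $\mathfrak{cs}_\infty=0$.

*Part 3*: As $n\to\infty$, the function $e^{2u_0}$ tends smoothly to zero on compact sets. By (8.3) and (8.4), $w_n+\psi$ converges smoothly on compact sets to the unique bounded harmonic function $\varphi$ on $(0,\infty)\times\Sigma$ with boundary value $\psi$.

Since $\partial_tu_0=-n\coth nt$, it follows that $K_n\to\infty$. By (8.2),

$$|F_{A_n}|^2\to|\Delta_\Sigma\varphi|^2+|d_\Sigma\partial_t\varphi|^2 .$$

This limit is not identically zero, because $\psi$ is not constant. ∎

## References

[GW] D. Gaiotto and E. Witten, *Knot invariants from four-dimensional gauge theory*, Adv. Theor. Math. Phys. 16 (2012).

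[HM1] S. He and R. Mazzeo, *The extended Bogomolny equations and generalized Nahm pole boundary condition*, arXiv:1710.10645.

[HM2] S. He and R. Mazzeo, *Classification of Nahm pole solutions of the Kapustin–Witten equations on $S^1\times\Sigma\times\mathbb R^+$*, arXiv:1901.00274.

[KW] A. Kapustin and E. Witten, *Electric-magnetic duality and the geometric Langlands program*, Commun. Number Theory Phys. 1 (2007).

[LPZ] Y. Li, D. Parise and Y. Zhang, *On the regularity of branching loci for $\mathbb Z_2$-harmonic spinors*, arXiv:2611.21174.

[LT] N. C. Leung and R. Takahashi, *Energy bound for Kapustin–Witten solutions on $S^3\times\mathbb R^+$*, arXiv:1801.04412.

[MW] R. Mazzeo and E. Witten, *The Nahm pole boundary condition*, Contemp. Math. 621 (2014).

[Pa] G. J. Parker, *Concentrating Dirac operators and generalized Seiberg–Witten equations*, arXiv:2307.00694.

[St] D. Stern, *Scalar curvature and harmonic maps to $S^1$*, J. Differential Geom. 122 (2022).

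[T1] C. H. Taubes, *Sequences of Nahm pole solutions to the SU(2) Kapustin–Witten equations*, arXiv:1805.02773.

[T2] C. H. Taubes, *Compactness theorems for SL(2;ℂ) generalizations of the 4-dimensional anti-self dual equations*, arXiv:1307.6447.

[T3] C. H. Taubes, *The zero loci of ℤ/2 harmonic spinors in dimension 2, 3 and 4*, arXiv:1407.6206.

[T4] C. H. Taubes, *Growth of the Higgs field for solutions to the Kapustin–Witten equations on $\mathbb R^4$*, arXiv:1701.03072.
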